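\documentclass[envcountsect]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\spnewtheorem*{runningexample}{Running Example}{\itshape}{\rmfamily}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\kl}[2]{\mathrm{kl}(#1\,\|\,#2)}
\newcommand{\clip}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\lead}{\mathrm{lead}}

\begin{document}

\title{Tournaments Are Round-Optimal\\ for Fair Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fair leader election asks $n$ distrustful parties to choose one of themselves so that an honest party wins with probability about $1/n$, even if all the others collude.
A knockout tournament of commitment-based coin tosses achieves this in $O(\log n)$ rounds.
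Previous lower bounds apply to protocols that open their commitments immediately, and for approximate fairness they reach only $\Omega(\log n/\log\log n)$.
We remove both limitations.
Every protocol built from broadcast, private channels, and ideal commitments and zero-knowledge proofs needs $\Omega(\log n)$ rounds, whatever its schedule of openings.
This remains true if an honest party is promised only an inverse-polynomial chance of winning.
The tournament is therefore optimal in this model up to a constant factor.
For protocols that open immediately, we also show that the best winning probability that can be guaranteed in $R\le\log_2 n$ rounds is $2^{-\Theta(Rn^{1/R})}$.
\end{abstract}

%=================================================================
\section{Introduction}\label{sec:intro}

Many distributed tasks begin by selecting one participant at random: the winner of a lottery, the proposer of a block, or the coordinator of a later protocol.
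When a majority is honest, this can be done in very few rounds without cryptography \cite{feige,rz}.
Without an honest majority, even an unbiased coin is impossible to obtain \cite{cleve}.
However, parties who \emph{want} to win are protected by a weaker guarantee, namely that cheating cannot lower an honest party's chance of winning.
Chung, Chan, Wen, and Shi \cite{ccws} study this notion of \emph{game-theoretic fairness}.
It is achieved against any coalition by a knockout tournament of Blum's coin tosses \cite{blum}, in which a party that refuses to open its commitment forfeits.
The same tournament underlies lotteries on blockchains \cite{bz,lcp,mb}.

In this paper we ask whether the tournament's $\Theta(\log n)$ rounds are necessary.
They are not if fairness is approximate \emph{and} a sizable fraction of the parties is honest: then $O(\log\log n)$ rounds \cite{ccws} and even $O(\log^* n)$ rounds \cite{kmsw} suffice.
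Lower bounds are known for \emph{commit-and-reveal} protocols, in which each round of commitments is opened at once.
Chung et al.\ proved that perfect fairness against $n-1$ parties requires $\Omega(\log n)$ rounds in such a model.
Klein, Komargodski, and Zhu \cite{kkz}, in the work closest to ours, extended this to coalitions of size $n^{\Omega(1)}$.
For approximate fairness against very large coalitions they proved a bound of $\Omega(\log n/\log\log n)$.
These results leave room for two ways of beating the tournament:
\begin{itemize}
\item A protocol could give up a constant fraction of each party's fair share in exchange for a factor of $\log\log n$ in speed.
\item A protocol could keep commitments closed for many rounds, open them in part, or prove statements about them.
For such protocols we know of no published superconstant lower bound, even for perfect fairness.
\end{itemize}

We rule out both possibilities.
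The second is the harder one, because an attacker who has committed must live with a choice made before seeing what the honest party will say.
Our attack prepares the corrupted parties' secrets for an imaginary execution, and then uses selective aborts to steer the real execution to an equally favorable state.
The analysis combines three familiar ideas: planted distributions \cite{aco}, the fact that a small change of measure barely affects a typical coordinate \cite{raz}, and an inequality of Brascamp--Lieb type \cite{cc,cll}.

Our contributions are as follows:
\begin{itemize}
\item A single game that captures protocols using private channels and ideal commitments with any schedule of openings (Secs.~\ref{sec:background} and \ref{sec:problem}); \smallskip
\item The \emph{cost} of a position, a potential which we show grows by only a constant factor per round (Sec.~\ref{sec:attacks}); \smallskip
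\item A tight $\Omega(\log n)$ lower bound on the rounds needed for approximate fairness against $n-1$ parties (Sec.~\ref{sec:attacks}); \smallskip
\item The optimal trade-off between rounds and winning probability for commit-and-reveal protocols, up to a factor of 4 in the exponent (Sec.~\ref{sec:reveal}); \smallskip
\item Extensions to weaker guarantees and to smaller coalitions (Sec.~\ref{sec:extensions}).
\end{itemize}
Section~\ref{sec:conclusion} collects the bounds and describes what they leave open.

%=================================================================
\section{Background}\label{sec:background}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\clip{z}=\min(z,1)$, and $x_S$ for the restriction of a vector $x$ to the indices in $S$.
Logarithms without a base are natural, and all distributions have finite support.
Relative entropy is written $\KL{Q}{P}$, or $\kl{q}{p}$ for Bernoulli distributions with means $q$ and $p$.

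We use its standard properties \cite{ct}: nonnegativity, convexity, the chain rule, data processing, and Pinsker's inequality $\kl{q}{p}\ge 2(q-p)^2$.
We also use the variational bound $\E_Q F-\KL{Q}{P}\le\log\E_P e^F$, and the fact that $\sum_j\KL{Q_j}{P_j}\le\KL{Q}{P}$ when $P$ is a product distribution, where $Q_j$ and $P_j$ are the marginals.

\subsection{Election Games}

A protocol proceeds in $R$ rounds, in each of which a party either sends a message or stops for good.
A \emph{history} $h$ records the rounds played so far, and $A(h)$ is the set of parties that have not stopped.
The empty history is $\lambda$, with $A(\lambda)=[n]$, and a history with $R$ rounds is \emph{complete}.
If $h$ is incomplete and $S\subseteq A(h)$, then $ha_S$ is the extension of $h$ in which each $j\in S$ sends $a_j$ and all other parties stop.
Thus $A(ha_S)=S$.

\begin{definition}\label{def:protocol}
An $R$-round \emph{protocol} consists of independent random \emph{tapes} $x_j\sim\mu_j$ for $j\in[n]$, functions $\msg_j(h,x_j)$ giving each party's next message, and a function $\lead$ from complete histories to $[n]\cup\{\bot\}$.
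\end{definition}

For $j\in A(h)$, let $\mu_j^h$ be $\mu_j$ conditioned on producing the messages that $j$ sent in $h$.
Let $\mu^h$ be the product of these distributions over $j\in A(h)$, and let $\pi_j^h$ be the distribution of $\msg_j(h,x_j)$ for $x_j\sim\mu_j^h$.
Throughout, tapes and messages range over the supports of these distributions.
Note that $\mu_j^{ha_S}$ is just $\mu_j^h$ conditioned on the message $a_j$.

%=================================================================
\section{Problem Definition}\label{sec:problem}

\subsection{Motivating Example}

Suppose $n$ users wish to run a lottery.
In a tournament, the representatives of two subtrees with $n_1$ and $n_2$ leaves each reveal a committed random element of $\Z_{n_1+n_2}$.
The first advances if the sum lies in $\{0,\dots,n_1-1\}$, the second advances otherwise, and a representative that stops loses to one that does not.
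An honest user advances with probability at least its subtree's share.
It therefore wins with probability at least $1/n$ after $\lceil\log_2 n\rceil$ rounds of openings.

It is tempting to be faster by giving every user a random ticket and electing the highest.
Users cannot be trusted to pick their own tickets, so we might have them commit first and randomize the tickets afterwards.

\begin{runningexample}
In the \emph{ticket protocol}, party $j$ has a uniform tape $(r_j,y_j)\in\Z_q^2$.
It reveals $r_j$ in round 1 and $y_j$ in round 2.
If $S$ is the set of parties that speak in round 1, the ticket of $j$ is $z_j=(y_j+\sum_{l\in S}r_l)\bmod q$.
The highest revealed ticket wins, with ties going to the lower index.

For $n=2$ this works well: each honest party wins with probability at least $(q-1)/2q$.
For $n\ge\lceil\log_2 q\rceil+2$ it fails.
One corrupted party uses the tape $(0,0)$, and others use $r_l=1,2,4,\dots$.
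After seeing the honest message in round 1, the attacker stops a subset of them so that the sum is $q-1$.
The first corrupted party now holds the top ticket, and the honest party wins with probability at most $1/q$.
\end{runningexample}

This attack uses the algebra of one particular protocol.
We will see that every short protocol has a similar weakness.

\subsection{Fair Leader Election}

We give the attacker very little freedom, which only strengthens a lower bound.

\begin{definition}
An \emph{attack} on party $i$ fixes the tapes of all other parties before the protocol starts, while $x_i\sim\mu_i$ remains hidden.
In each round it sees the message of $i$ and then chooses which of the other active parties stop.
Those that do not stop send their prescribed messages.
The \emph{guarantee} $g_i$ is the least probability, over all attacks on $i$, that $i$ is elected.
A protocol is \emph{$(1-\epsilon)$-fair} if $g_i\ge(1-\epsilon)/n$ for all $i$.
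\end{definition}

This is implied by approximate maximin fairness \cite{ccws} against $n-1$ parties.
No commitments appear in the definition because the attacker is already bound to its tapes.
To make the connection precise, call an ideal functionality \emph{one-sided} if it is deterministic, takes inputs from only one party, and acts only when it receives such an input.
Ideal commitment, zero-knowledge, and commit-and-prove functionalities are one-sided.
Oblivious transfer and timed commitments are not.

\begin{proposition}\label{prop:model}
Consider an $R$-round synchronous protocol using finitely many private random bits, broadcast, private channels, and one-sided functionalities.
Suppose the parties that finish always agree on the leader when the others deviate only by stopping.
Suppose also that a lone honest party is elected with probability at least $g$ against every rushing adversary.
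Then there is an $(R+1)$-round protocol in the sense of Definition~\ref{def:protocol} with $g_i\ge g$ for all $i$.
\end{proposition}
\begin{proof}
Let the tape of $j$ be its random bits.
Let its message in a round list everything delivered to other parties as a result of its actions in that round, directly or through its functionalities.
This is a function of its tape and the history.
In one extra round the active parties announce their outputs, and $\lead$ is the announcement of the one with the least index.

An adversary controlling all parties but $i$ receives the whole of each message of $i$, and by rushing does so before it must act.
So it can carry out the first $R$ rounds of any attack on $i$.
By agreement, $\lead$ equals the output of $i$, whatever happens in the extra round. \qed
\end{proof}

%=================================================================
\section{Existence of Attacks}\label{sec:attacks}

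\subsection{Cost and Fairness}

Our main result says that in a short protocol some party has almost no chance.

\begin{theorem}\label{thm:main}
For every $R$-round protocol and every integer $m\ge1$,
\[
\min_{i\in[n]} g_i\;\le\;\left(\frac{(64m)^{2R}}{n}\right)^{m}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Every $(1-\epsilon)$-fair protocol has $R\ge\frac1{28}\log_2((1-\epsilon)n)$.
\end{corollary}

Once the corrupted tapes are fixed, the best pattern of stops is found by backward induction.
We define the \emph{value} $v_i(h,x)$ for $i\in A(h)$ and tapes $x_j$ of the parties $j\in A(h)\setminus\{i\}$, ignoring any further coordinates of $x$.
If $h$ is complete, then $v_i(h,x)=\ind{\lead(h)=i}$.
Otherwise, for a message $b$ of party $i$ and a set $B\subseteq A(h)$, put
\begin{equation}\label{eq:value}
w_i(b,B)=\min_{T\subseteq B\setminus\{i\}} v_i\bigl(ha_{T\cup\{i\}},x\bigr),
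\qquad
v_i(h,x)=\E_{b\sim\pi_i^h}\,w_i(b,A(h)).
\end{equation}
In the first expression $a_i=b$ and $a_j=\msg_j(h,x_j)$ for $j\ne i$; we suppress the dependence of $w_i$ on $h$ and $x$.
Thus $w_i(b,B)$ is the value left to $i$ after it sends $b$, if the attacker may keep only parties from $B$.

The attack that uses the tapes $x$ and always keeps a minimizing set elects $i$ with probability $v_i(\lambda,x)$.
Indeed, its choices depend on $x_i$ only through the history, so given $h$ the honest tape has distribution $\mu_i^h$.
Hence
\begin{equation}\label{eq:guarantee}
g_i\le v_i(\lambda,x)\quad\text{for all $i$ and $x$}.
\end{equation}

At the start the attacker may pick any tapes, but at later histories it cannot pick them again.
We therefore keep track of \emph{how unlikely} the good tapes are.
Fix $m$ for the rest of this section.

\begin{definition}
For real $k\ge1$, the \emph{cost} of a history $h$ at scale $k$ is
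\[
\Phi_k(h)=\min_\nu\Bigl\{\KL{\nu}{\mu^h}+\E_{x\sim\nu}\sum_{i\in A(h)}\clip{k^m v_i(h,x)}\Bigr\},
\]
where $\nu$ ranges over distributions on the support of $\mu^h$.
For each $h$ and $k$ we fix one minimizer and call it the \emph{plant}.
\end{definition}

The cost is small if a modest change of measure leaves only a few parties with value $k^{-m}$ or more.

\begin{runningexample}
Let $n=2$, and let $h$ be a history in which both parties have spoken once.
Then $v_1(h,x)=1-z_2/q$.
Conditioning $z_2$ to lie among the top $\delta q$ tickets has relative entropy $\log(1/\delta)$ and lowers this value to at most $\delta$.
An attacker who could choose $y_2$ at this point would hold party 1 to $1/q$, yet $g_1>1/2$.
So we cannot simply let the attacker choose new tapes in each round.
\end{runningexample}

The heart of the proof is that the cost grows by only a constant factor per round.

\begin{lemma}\label{lem:step}
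Let $h$ be incomplete, and suppose $\Phi_k(ha_S)\le Nk$ for all $k\ge1$ and all one-round extensions $ha_S$.
Then $\Phi_k(h)\le(64m)^2Nk$ for all $k\ge1$.
\end{lemma}

We first describe the construction informally.

\subsection{Attack Construction: Discussion}

We have a plant for each next history and need one for $h$.
The difficulty is that the next history contains the honest message, which is unknown when the tapes are chosen.

Our solution is to \emph{rehearse} the round.
Draw messages $a$ and a random set $S$, and choose the tapes of $S$ from the plant for $ha_S$.
If this plant is cheap, the resulting tapes reveal little about $S$.
So many other sets would have served equally well, and a typical party outside $S$ belongs to some of them.
When that party is the honest one, the attacker waits for its message and keeps one of those sets.
The number of \emph{blockers}, the parties for which this fails, is at most proportional to the cost.

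A blocker might go on to win with certainty, so we need a fallback.
Repeating the rehearsal on logarithmically many disjoint teams would make blocking rare, but would multiply the cost by a logarithmic factor in each round.
This would give only $\Omega(\log n/\log\log n)$ rounds.
Instead we use a constant number of teams at each of a sequence of levels.
Successive levels are smaller and use cheaper plants, which hurt the honest party less but have fewer blockers.
The total cost is then a geometric series.

Finally, a few lucky messages might let the honest party defeat all the teams at once.
To prevent this, the rehearsal favors exactly those messages that would be lucky for an honest party.
Since not everyone can be lucky together, this limits what luck is worth.
Which messages are lucky depends on the rehearsal itself, so we obtain their distribution as a fixed point.

\subsection{Attack Construction: Details}

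We need two inequalities, both proved in Appendix~\ref{sec:proofs}.
The first lets us pass between a hidden random subset and the whole set.

\begin{lemma}\label{lem:hiding}
Let $B$ be a finite set and $U$ the uniform distribution on $\{0,1\}^B$.
Let $(d,x)$ have a joint distribution $Q$ with $\KL{Q}{U\times P}\le K$ for some distribution $P$.
Then for any functions $\tau_i(x)\in[0,1]$ and any $e\in\{0,1\}$,
\[
\E\sum_{i\in B}\tau_i(x)\;\le\;4\,\E\sum_{i:\,d_i=e}\tau_i(x)+2K .
\]
\end{lemma}

The second says that disjoint random teams are nearly as good as independent ones.

\begin{lemma}\label{lem:disjoint}
Let $0<p\le1/8$ and $Mp<1$.
Suppose each element of a finite set independently joins one of the sets $G_1,\dots,G_M$, with probability $p$ each, and otherwise joins none.
Then for any functions $f_r$ with values in $[0,1]$,
\[
\E\prod_{r=1}^M f_r(G_r)\;\le\;\prod_{r=1}^M\bigl(\E f_r(G_r)\bigr)^{1/2}.
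\]
\end{lemma}

Now fix $h$ and $N$ as in Lemma~\ref{lem:step}, fix $k\ge1$, and abbreviate $A=A(h)$ and $\pi_j=\pi_j^h$.
The \emph{levels} are $\ell=0,\dots,L$, where $L=\lfloor\log_8 k\rfloor$.
Level $\ell$ has $6m$ \emph{teams} and the parameters
\[
k_\ell=8^{-\ell}k,\qquad p_\ell=\frac{2^{-\ell}}{12m}.
\]
Note that $1\le k_L<8$ and $\sum_\ell 6m\,p_\ell<1$.
Given distributions $\sigma_j$ on the supports of the $\pi_j$, Algorithm~\ref{alg:rehearsal} draws tapes for all of $A$.

\begin{algorithm}[tb]
\caption{the rehearsal (all draws use fresh randomness)}
\label{alg:rehearsal}
\begin{algorithmic}[1]
\For{each $j\in A$}
  \State draw a label $c_j$: each team of level $\ell$ with probability $p_\ell$, and otherwise no team
  \State draw a fair bit $d_j$ and a message $a_j\sim\sigma_j$
\EndFor
\For{each team $\theta$, of level $\ell$}
  \State $G_\theta\gets\{j: c_j=\theta\}$ and $S_\theta\gets\{j\in G_\theta: d_j=1\}$
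  \State draw $x_{S_\theta}$ from the plant $\nu_\theta$ for the history $ha_{S_\theta}$ at scale $k_\ell$
\EndFor
\For{each $j\in A$ belonging to no set $S_\theta$}
  \State draw $x_j$ from $\mu_j^h$ conditioned on the message $a_j$
\EndFor
\end{algorithmic}
\end{algorithm}

In every case $a_j=\msg_j(h,x_j)$.
Two further properties can be read off the algorithm:
\begin{description}
\item[Absence:] Given $d_i=0$, the variables $(c_i,a_i,x_i)$ are independent of those of the other parties.
The latter are distributed as if the algorithm were run on $A\setminus\{i\}$.
We write $\E_{-i}$ for expectation over that run.
\item[Separation:] Given all the labels, the tapes of different teams are independent.
The distribution of $x_{G_\theta}$ depends only on $G_\theta$ and the level of $\theta$.
\end{description}

For $i\in A$ and a message $b$ of $i$, define
\[
Y_i(b)=k^m\,\E_{-i}\,w_i(b,A),
\qquad
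u_{i\ell}(b)=\E_{-i}\clip{k_\ell^m\,w_i(b,G_\theta)},
\]
where $\theta$ is any team of level $\ell$.
The first quantity measures how well $i$ does against all the teams, and the second how well it does against one.
The next two lemmas hold for every choice of $\sigma$.

\begin{lemma}\label{lem:team}
For every level $\ell$, we have $\sum_{i\in A}\E_{b\sim\sigma_i}u_{i\ell}(b)\le72\,mNk\,4^{-\ell}$.
\end{lemma}
\begin{proof}
Fix a team $\theta$ of level $\ell$, and write $G=G_\theta$ and $S=S_\theta$.
Run the algorithm on all of $A$, and condition on the labels $c$ and the messages $a$.
Then $S$ is a uniformly random subset of $G$.
The relative entropy of $(d_G,x_G)$ with respect to $U\times\mu^{ha_G}$ is
\[
K=\E_S\,\KL{\nu_\theta}{\mu^{ha_S}} .
\]

For $i\in G$, let $\tau_i=\clip{k_\ell^m w_i(a_i,G)}$, which is a function of $x_G$.
If $i\in S$, then taking $T=S\setminus\{i\}$ in \eqref{eq:value} gives $\tau_i\le\clip{k_\ell^m v_i(ha_S,x)}$.
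So $F=\E\sum_{i\in S}\tau_i$ satisfies
\[
F+K\le\E_S\,\Phi_{k_\ell}(ha_S)\le Nk_\ell .
\]
Lemma~\ref{lem:hiding} with $e=1$ gives $\E\sum_{i\in G}\tau_i\le4F+2K$, and therefore
\[
\E\sum_{i\in G\setminus S}\tau_i\le3F+2K\le3Nk_\ell .
\]

Now average over $c$ and $a$.
The event $i\in G\setminus S$ has probability $p_\ell/2$.
By absence, the conditional expectation of $\tau_i$ given this event is $\E_{b\sim\sigma_i}u_{i\ell}(b)$.
Thus the sum in the statement is at most $6Nk_\ell/p_\ell=72\,mNk\,4^{-\ell}$. \qed
\end{proof}

\begin{lemma}\label{lem:combine}
For every $i\in A$ and every message $b$ of $i$,
\[
\log(1+Y_i(b))\le7m\sum_{\ell=0}^L2^\ell u_{i\ell}(b).
\]
\end{lemma}
\begin{proof}
Write $w=w_i(b,A)$ and $u_\ell=u_{i\ell}(b)$.
We claim that
\begin{equation}\label{eq:layers}
k^m w\le\clip{k^m w}+\sum_{\ell=0}^L8^{m(\ell+1)}\,\ind{k_\ell^m w\ge1}.
\end{equation}
This is clear if $k^mw\le1$.
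Otherwise let $\ell$ be the largest level with $k_\ell^mw\ge1$.
Then $(k_\ell/8)^mw<1$, by maximality if $\ell<L$, and because $k_L<8$ and $w\le1$ if $\ell=L$.
So $k^mw<8^{m(\ell+1)}$, proving the claim.

Since $w\le w_i(b,G_\theta)$ for every team, the first term of \eqref{eq:layers} has expectation at most $u_0$.
For the same reason,
\[
\ind{k_\ell^mw\ge1}\le\prod_{\theta\text{ of level }\ell}\clip{k_\ell^m w_i(b,G_\theta)} .
\]
By separation, the expectation of this product given the labels has the form $\prod_\theta f(G_\theta)$, where $0\le f\le1$ and $\E_{-i}f(G_\theta)=u_\ell$.
There are $6m$ factors, so Lemma~\ref{lem:disjoint} bounds its expectation by $u_\ell^{3m}$.
Hence
\[
Y_i(b)\le u_0+\sum_{\ell=0}^L\bigl(2^{\ell+1}u_\ell\bigr)^{3m}.
\]
The function $\log(1+y)$ is subadditive for $y\ge0$, and $\log(1+z^{3m})\le3m\log(1+z)\le3mz$ for $z\ge0$.
So $\log(1+Y_i(b))\le u_0+6m\sum_\ell2^\ell u_\ell$. \qed
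\end{proof}

It remains to choose $\sigma$ and add up the costs.

\begin{proof}[of Lemma~\ref{lem:step}]
Let $\bar Y_i=\E_{b\sim\pi_i}Y_i(b)$.
The plants were fixed independently of $\sigma$, so each $Y_i(b)$ is a nonnegative continuous function of $\sigma$.
By Brouwer's fixed point theorem, we can choose $\sigma$ so that
\[
\sigma_i(b)=\pi_i(b)\,\frac{1+Y_i(b)}{1+\bar Y_i}\qquad\text{for all $i$ and $b$}.
\]
For this choice,
\begin{equation}\label{eq:fixed}
\KL{\sigma_i}{\pi_i}+\log(1+\bar Y_i)=\E_{b\sim\sigma_i}\log(1+Y_i(b)).
\end{equation}

Compare the distribution of $(c,d,x)$ in Algorithm~\ref{alg:rehearsal} with the one in which $c$ and $d$ are drawn in the same way and $x\sim\mu^h$ independently.
Since $x$ determines $a$, the chain rule shows that the relative entropy is
\[
K=\sum_{i\in A}\KL{\sigma_i}{\pi_i}+K',
\qquad\text{where}\qquad
K'=\sum_\theta\E\,\KL{\nu_\theta}{\mu^{ha_{S_\theta}}} .
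\]
By hypothesis, $K'\le\sum_\ell6mNk_\ell\le7mNk$.
Let $\nu$ be the distribution of $x$.
By data processing, $\KL{\nu}{\mu^h}\le K$, and $(d,x)$ satisfies the hypothesis of Lemma~\ref{lem:hiding}.

Put $\tau_i=\clip{k^mv_i(h,x)}$.
By absence and \eqref{eq:value}, we have $\E[k^mv_i(h,x)\mid d_i=0]=\bar Y_i$.
Therefore
\[
\E[\tau_i\mid d_i=0]\le\clip{\bar Y_i}\le\log(1+\bar Y_i)/\log2 .
\]
Since $\Pr[d_i=0]=1/2$ and $2/\log2<3$, Lemma~\ref{lem:hiding} with $e=0$ gives
\[
\E\sum_{i\in A}\tau_i\le3\sum_{i\in A}\log(1+\bar Y_i)+2K .
\]
Using $\nu$ in the definition of the cost, then \eqref{eq:fixed}, then Lemmas~\ref{lem:combine} and \ref{lem:team}, we get
\begin{align*}
\Phi_k(h)&\le3K+3\sum_{i\in A}\log(1+\bar Y_i)
=3K'+3\sum_{i\in A}\E_{b\sim\sigma_i}\log(1+Y_i(b))\\
&\le21\,mNk+21m\sum_{\ell=0}^L2^\ell\cdot72\,mNk\,4^{-\ell}
\le3045\,m^2Nk .
\end{align*}
This is at most $(64m)^2Nk$. \qed
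\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
At a complete history at most one party has nonzero value, so taking $\nu=\mu^h$ gives $\Phi_k(h)\le1\le k$.
By Lemma~\ref{lem:step} and induction, $\Phi_k(\lambda)\le Nk$ for all $k\ge1$, where $N=(64m)^{2R}$.
By \eqref{eq:guarantee}, this implies
\[
\sum_{i=1}^n\clip{k^mg_i}\le Nk .
\]
If $n\le N$ the theorem is trivial.
Otherwise, for every $k$ with $1\le k<n/N$, some term of the sum is less than 1, so $\min_ig_i<k^{-m}$.
Letting $k$ tend to $n/N$ gives the result. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
Taking $m=2$ gives $(1-\epsilon)/n\le2^{28R}/n^2$. \qed
\end{proof}

%=================================================================
\section{Commit-and-Reveal Protocols}\label{sec:reveal}

In a commit-and-reveal protocol, no commitment remains closed from one round to the next.
Counting a commitment step and its opening as one round, the attacker can then choose its messages afresh in each round.
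It does so before seeing the honest message, and decides afterwards which to open.

Let $\hat g_i(h)$ be the guarantee of $i\in A(h)$ against such attackers, starting from $h$.
It equals $\ind{\lead(h)=i}$ if $h$ is complete, and otherwise
\[
\hat g_i(h)=\min_{(a_j)_{j\ne i}}\;\E_{a_i\sim\pi_i^h}\;\min_{S:\;i\in S\subseteq A(h)}\hat g_i(ha_S).
\]
Write $\hat g_i=\hat g_i(\lambda)$.
No planting is needed in this model, so we get a shorter proof and better constants.

\begin{theorem}\label{thm:reveal}
For every $R$-round protocol and integer $m\ge1$, we have $\sum_{i=1}^n\hat g_i^{1/m}\le m^R$.
\end{theorem}
\begin{proof}
We show by induction on the number $s$ of rounds remaining after $h$ that $\sum_{i\in A(h)}\hat g_i(h)^{1/m}\le m^s$.
This is clear for $s=0$.

For $s>0$, let $T$ contain each party of $A(h)$ independently with probability $1/m$.
Consider the finite game in which each $i\in A(h)$ picks a message $a_i$ and receives the payoff
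\[
\E_T\,\hat g_i(ha_{T\cup\{i\}})^{1/m}.
\]
Let $\sigma$ be a mixed Nash equilibrium \cite{nash}, with expected payoffs $u_i$.
By the induction hypothesis,
\[
\sum_{i\in A(h)}u_i=m\,\E_{a\sim\sigma}\E_T\sum_{i\in T}\hat g_i(ha_T)^{1/m}\le m^s .
\]
It therefore suffices to show $\hat g_i(h)\le u_i^m$.

Fix any message $a_i$, and draw the other messages from $\sigma$.
Let $w=\min_{S\ni i}\hat g_i(ha_S)$.
For a fixed partition $T_1,\dots,T_m$ of $A(h)\setminus\{i\}$, the variables $Z_r=\hat g_i(ha_{T_r\cup\{i\}})^{1/m}$ are independent, and $w\le\min_rZ_r^m\le\prod_rZ_r$.
So
\[
(\E w)^{1/m}\le\Bigl(\prod_{r=1}^m\E Z_r\Bigr)^{1/m}\le\frac1m\sum_{r=1}^m\E Z_r .
\]
Average this over the partition obtained by assigning each party to a uniformly random part.
The right side becomes the payoff of $a_i$ against $\sigma$, which is at most $u_i$.
Thus $\E w\le u_i^m$ for every $a_i$, and so also on average over $a_i\sim\pi_i^h$.
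The minimum over the other messages is at most this average. \qed
\end{proof}

Taking $m=2$ shows that approximate fairness needs $R\ge\frac12\log_2((1-\epsilon)n)$ in this model.
Optimizing $m$ gives the whole trade-off.
(Single-round protocols were already studied in \cite{kkz}, and we claim no novelty for $R=1$.)

\begin{corollary}\label{cor:tradeoff}
For $1\le R\le\log_2n$, the optimal value of $\min_i\hat g_i$ over $R$-round protocols lies between $2^{-Rn^{1/R}}$ and $2^{-Rn^{1/R}/4}$.
\end{corollary}
\begin{proof}
For the upper bound, take $m=\lfloor n^{1/R}/2\rfloor\ge n^{1/R}/4$.
Theorem~\ref{thm:reveal} gives $\min_i\hat g_i\le(m^R/n)^m\le2^{-Rm}$.

For the lower bound, use a tournament of depth $R$ and arity $\Delta=\lceil n^{1/R}\rceil$.
At each node, every pair of contestants plays a match decided by the parity of two fresh bits, one from each.
A contestant that has stopped loses to one that has not.
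A contestant winning all its matches advances; if there is none, the one with the least index does.
Whatever messages the others choose, all the parities favor an honest contestant with probability at least $2^{-(\Delta-1)}$.
So $\hat g_i\ge2^{-R(\Delta-1)}\ge2^{-Rn^{1/R}}$. \qed
\end{proof}

%=================================================================
\section{Weaker Guarantees and Smaller Coalitions}\label{sec:extensions}

We return to general protocols.
Theorem~\ref{thm:main} shows that even a drastic weakening of fairness saves only a constant factor in rounds.

\begin{corollary}\label{cor:weak}
If $g_i\ge n^{-c}$ for all $i$, where $c\ge1$ is an integer, then $R\ge\log n/(4\log(128c))$.
Moreover, every protocol with $1\le R\le\frac1{14}\log_2n$ has $\min_ig_i\le2^{-Rn^{1/(2R)}/128}$.
\end{corollary}
\begin{proof}
For the first claim, $m=2c$ gives $(128c)^{2R}\ge\sqrt n$.
For the second, take $m=\lfloor n^{1/(2R)}/128\rfloor\ge n^{1/(2R)}/256$.
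Then $(64m)^{2R}/n\le4^{-R}$, so $\min_ig_i\le4^{-Rm}$. \qed
\end{proof}

The bound also degrades gracefully when more parties are honest, even if fairness is promised only to the honest parties as a group.

\begin{corollary}\label{cor:coalition}
Suppose that for every set $H$ of $t$ honest parties, the leader lies in $H$ with probability at least $\gamma t/n$, however the other parties choose their tapes and stops.
Then $R\ge\frac1{28}\log_2(\gamma n/4t)$.
\end{corollary}
\begin{proof}
Form $n'=\lfloor n/t\rfloor\ge n/2t$ disjoint groups of size $t$, and let the remaining parties stop at once.
Treat each group as one party, whose members speak or stop together, and which wins if one of its members does.
The resulting protocol has $n'$ parties, each with guarantee at least $\gamma t/n\ge\gamma/2n'$.
Theorem~\ref{thm:main} with $m=2$ gives $2^{28R}\ge\gamma n'/2\ge\gamma n/4t$. \qed
\end{proof}

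For protocols with private channels, we form the groups before applying Proposition~\ref{prop:model}, so that messages within the honest group stay hidden.
In particular, the tournament is optimal up to a constant factor whenever $\gamma$ is constant and $t\le n^{1-\Omega(1)}$.

%=================================================================
\section{Conclusion}\label{sec:conclusion}

We have shown that fair leader election against $n-1$ corrupted parties takes $\Theta(\log n)$ rounds in the ideal-commitment model.
Approximate fairness, delayed openings, zero-knowledge proofs, and private channels together can save at most a constant factor over the tournament.
Table~\ref{tab:results} compares the bounds with earlier work.

\begin{table}[tb]
\caption{Leader election against $n-1$ corrupted parties. The first three rows count rounds; the last two give the best guarantee achievable in $R$ rounds, in the ranges of Corollaries~\ref{cor:tradeoff} and \ref{cor:weak}. A dash means that we know of no earlier bound at this level of generality.}
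\label{tab:results}
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
\textbf{Openings} & \textbf{Requirement} & \textbf{Earlier bound} & \textbf{This paper}\\
\hline
immediate & perfect fairness & $\Omega(\log n)$ \cite{ccws,kkz} & same order\\
immediate & approximate fairness & $\Omega(\log n/\log\log n)$ \cite{kkz} & $\Theta(\log n)$\\
arbitrary & perfect or approximate & -- & $\Theta(\log n)$\\
\hline
immediate & $R$ rounds & -- & $2^{-\Theta(Rn^{1/R})}$\\
arbitrary & $R$ rounds & -- & $2^{-Rn^{\Theta(1/R)}}$
\end{tabular}
\end{table}

Several questions remain.
We have not optimized the constant $1/28$.
We also do not know whether the gap between $n^{1/R}$ in Corollary~\ref{cor:tradeoff} and $n^{1/(2R)}$ in Corollary~\ref{cor:weak} reflects a real advantage of delayed openings.

More importantly, our attacker has unlimited computing power and treats commitments as ideal.
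The results therefore say nothing about protocols that rely on random oracles against bounded attackers, on oblivious transfer, or on timing assumptions.
A natural next step is to implement the rehearsal with few oracle queries, which would extend the bound to black-box constructions from one-way functions.

\appendix

%=================================================================
\section{Detailed Proofs}\label{sec:proofs}

\begin{proof}[of Lemma~\ref{lem:hiding}]
Let $q_i=\Pr[d_i=e\mid x]$.
By the chain rule, and because $U$ is a product distribution,
\[
\E\sum_{i\in B}\kl{q_i}{1/2}\le\E\,\KL{Q(d\mid x)}{U}\le K .
\]
For $q,\tau\in[0,1]$, Pinsker's inequality gives
\[
(1-4q)\tau\le\max(1-4q,0)\le(1-2q)^2\le2\,\kl{q}{1/2}.
\]
Hence $\tau_i\le4q_i\tau_i+2\,\kl{q_i}{1/2}$.
Since $\tau_i$ is a function of $x$, we have $\E[q_i\tau_i]=\E[\ind{d_i=e}\tau_i]$.
Summing over $i$ and taking expectations proves the lemma. \qed
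\end{proof}

Inequalities like Lemma~\ref{lem:disjoint}, with the same exponent $1/2$, were proved for random permutations by Carlen, Lieb, and Loss \cite{cll}.
We prove the version we need using the standard duality with entropy \cite{cc}.

\begin{proof}[of Lemma~\ref{lem:disjoint}]
Give each element $j$ a label $c_j\in\{0,1,\dots,M\}$, where $0$ means that it joins no set.
Let $P$ be the product distribution of the labels.
For any distribution $Q$ of the labels, let $Q^{(r)}$ be the induced distribution of $G_r$.
We first show that
\begin{equation}\label{eq:subadd}
\sum_{r=1}^M\KL{Q^{(r)}}{P^{(r)}}\le2\,\KL{Q}{P}.
\end{equation}

Suppose there is only one element, and let $q_r=Q(c=r)$.
Put $\varphi(q,p)=q\log(q/p)-q+p\ge0$.
Then
\[
\kl{q}{p}=\varphi(q,p)+\varphi(1-q,1-p),
\qquad
\KL{Q}{P}\ge\sum_{r=1}^M\varphi(q_r,p).
\]
So it is enough to show that $\psi(q)=\varphi(q,p)-\varphi(1-q,1-p)$ is nonnegative on $[0,1]$.
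We have $\psi(p)=\psi'(p)=0$ and $\psi''(q)=1/q-1/(1-q)$.
Thus $\psi$ is convex on $[0,1/2]$, and so nonnegative there.
On $[1/2,1]$ it is concave, with $\psi(1/2)\ge0$ and $\psi(1)=\log(1/p)-2(1-p)\ge\log8-2>0$.
So it is nonnegative there too.

For several elements, the chain rule and convexity give
\[
\KL{Q^{(r)}}{P^{(r)}}\le\sum_j\E_Q\,\kl{Q(c_j=r\mid c_1,\dots,c_{j-1})}{p}.
\]
Sum over $r$, apply the one-element case to each conditional distribution of $c_j$, and use the chain rule again.
This proves \eqref{eq:subadd}.

Finally, let $Z=\E_P\prod_rf_r(G_r)$, which we may assume is positive.
Let $Q$ have density $\prod_rf_r(G_r)/Z$ with respect to $P$.
By \eqref{eq:subadd} and the variational bound,
\begin{align*}
\log Z&=\sum_r\E_Q\log f_r(G_r)-\KL{Q}{P}\\
&\le\frac12\sum_r\Bigl(\E_Q\log f_r(G_r)^2-\KL{Q^{(r)}}{P^{(r)}}\Bigr)
\le\frac12\sum_r\log\E_Pf_r(G_r)^2 .
\end{align*}
Since $f_r^2\le f_r$, the lemma follows. \qed
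\end{proof}

\end{document}
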